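\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\H{\mathfrak H}
\def\N{\mathcal N}
\def\ep{\varepsilon}
\def\vt{\vartheta}

\title{Similarity classes of indefinite Sturm--Liouville operators with singular critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify up to similarity all $J$-nonnegative Sturm--Liouville operators whose weight has one turning point. The critical points $0$ and $\infty$ may be singular, and no symmetry of the coefficients is assumed. Two such operators are similar if and only if their spectral measures are equivalent, their kernels have the same dimension, and a localized Hellinger distance between the spectral measures satisfies a Carleson condition. All three conditions are expressed through Weyl--Titchmarsh functions. We also find the norm of the spectral function near a critical point, up to absolute constants. As an application, we exhibit a continuum of pairwise non-similar operators $(\sgn x)(-d^2/dx^2+q)$ with the same spectral type and the same growth of the resolvent on the imaginary axis.
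\end{abstract}

\section{Introduction}

Let $q,r\in L^1_{loc}(\R)$ be real, with $xr(x)>0$ almost everywhere. In the space $\H=L^2(\R,|r|dx)$ consider the operators
\begin{equation}\label{A}
L=\frac1{|r|}\Big(-\frac{d^2}{dx^2}+q\Big),\qquad
A=JL=\frac1{r}\Big(-\frac{d^2}{dx^2}+q\Big),
\end{equation}
where $(Jf)(x)=(\sgn x)f(x)$. We assume that $L$ is in the limit point case at $\pm\infty$ and that $L\ge0$. The class of all such operators $A$ is denoted by $\N$. Each $A\in\N$ is self-adjoint and nonnegative with respect to the indefinite inner product $[f,g]=(Jf,g)$. It has real spectrum and a spectral function $E$ \cite{Lan}. This function may be unbounded near $0$ or $\infty$, and then that point is called a \emph{singular critical point}.

Operators $A_1$ and $A_2$ are \emph{similar} if $A_2=XA_1X^{-1}$ for a bounded and boundedly invertible $X$. Most work on \eqref{A} asks whether $A$ is similar to a self-adjoint operator, a question which comes from forward-backward equations \cite{B}. Conditions for regularity of $\infty$ were given in \cite{B,CL,Par}, and Volkmer \cite{Vol} showed that $\infty$ can be singular. Karabash and Kostenko \cite{KK} found a necessary condition in terms of Weyl functions and used it to show that $0$ can be singular as well; see also \cite{KKM}. Their condition was proved to be sufficient by Kostenko \cite{Kos} for odd $r$ and even $q$, and by \'Curgus, Derkach and Trunk \cite{CDT} for operators without a potential term and with no symmetry.

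If $A$ is similar to a self-adjoint operator, its similarity class is described by the Hahn--Hellinger theorem. Much less is known about the remaining operators. Their eigenvalues and root subspaces were described by Karabash \cite{Kar}, and an instructive abstract example is given in \cite{CGL}. The closest classification result known to us is that of Jonas, Langer and Textorius \cite{JLT} on unitary equivalence of cyclic operators in Pontryagin spaces. It does not apply to \eqref{A}, where $[\cdot,\cdot]$ has infinitely many squares of both signs. So the general form of the similarity problem remains.

\begin{problem}
When are two operators $A_1,A_2\in\N$ similar?
\end{problem}

We solve this problem in Theorem \ref{main}. At a regular critical point a similarity preserves only the null sets of the spectral measure. At a singular one it also preserves the \emph{shape} of this measure at each scale $|\lambda|\asymp y$. The permitted error is, in the mean square, the reciprocal of $y\|(A-iy)^{-1}\|$. Thus the more singular an operator is, the more precisely its similarity class determines it.

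Section \ref{pre} introduces the Weyl functions and the quantities built from them. Section \ref{res} states the classification, its simpler form for power singularities, and a two-sided estimate of $\|E(\Delta)\|$. The two theorems are proved in Section \ref{proofs}. In Section \ref{ex} we apply them to the two $J$-nonnegative examples of \cite{KK}. The first is similar to all of its positive multiples, while the second is similar to none except itself.

\medskip
\textbf{Notation.} An index $j=1,2$ refers to the operator $A_j$. We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on the operators involved but not on vectors or on the variables, and $a\asymp b$ if $a\lesssim b\lesssim a$. For functions of $y>0$ a dot denotes $y\,d/dy$. When $G$, $Q$ or another function on $\C\setminus\R$ appears without an argument, it is evaluated at $iy$.

\section{Preliminaries}\label{pre}

\subsection{Differential operators and Weyl functions}

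For $z\notin\R$ let $\psi_z\in\H$ be the unique continuous function which solves $-\psi''+q\psi=zr\psi$ on both half-lines and satisfies $\psi_z(0)=1$. Put
\[
G(z)=\frac{\psi_z'(+0)-\psi_z'(-0)}{z},\qquad Q(z)=-\frac1{G(z)},\qquad g_z=\frac{Q(z)}{z}\,\psi_z .
\]
Let $m_\pm$ be the Neumann $m$-coefficients of $L$ on $\R_\pm$, and let $M_\pm(z)=\pm m_\pm(\pm z)$, as in \cite{KK}. Then
\begin{equation}\label{QM}
Q(z)=\frac{zM_+(z)M_-(z)}{M_-(z)-M_+(z)} .
\end{equation}
Denote by $A^0$ the self-adjoint operator obtained from $A$ by imposing the Dirichlet condition on both sides of $0$. The next lemma collects standard facts; compare the model in \cite{Kar}.

\begin{lemma}\label{basic}
There is a measure $\mu$ on $\R$ such that
\[
G(z)=\int\frac{d\mu(s)}{s-z},\qquad \int\frac{d\mu(s)}{1+|s|}<\infty,\qquad \mu(\R)=\infty .
\]
There is a unitary map $f\mapsto\varphi_f$ of $\H$ onto $L^2(\R\setminus\{0\},d\mu/|s|)$ which turns $A^0$ and $J$ into multiplication by $s$ and $\sgn s$, and sends $\psi_z$ to $s/(s-z)$. We set $\varphi_f(0)=0$. For $z\notin\R$,
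\begin{equation}\label{krein}
(A-z)^{-1}f=(A^0-z)^{-1}f+\Phi_f(z)g_z,\qquad
\Phi_f(z):=[f,\psi_{\bar z}]=\int\frac{\varphi_f\,d\mu}{s-z}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $n_\pm=-1/m_\pm$ are the Weyl functions of the Dirichlet problems for $L$ on $\R_\pm$, and $zG(z)=n_+(z)+n_-(-z)$. The Dirichlet operators are Friedrichs extensions of restrictions of $L$, so they are nonnegative. Hence $n_\pm$ are increasing on $(-\infty,0)$, and they tend to $-\infty$ at $-\infty$. A negative zero of $n_++n_-$ would be an eigenvalue of $L$. Therefore $n_++n_-<0$ on $(-\infty,0)$, and the limits $n_\pm(-0)$ are finite. It follows that
\[
n_\pm(\lambda)=n_\pm(-0)+\lambda\int_{(0,\infty)}\frac{d\sigma_\pm(s)}{s(s-\lambda)},\qquad \int\frac{d\sigma_\pm(s)}{s}=\infty,
\]
where the Dirichlet spectral measures $\sigma_\pm$ have no atom at $0$. Let $\mu$ be $\sigma_+/s$ on $(0,\infty)$ and the reflection of $\sigma_-/s$ on $(-\infty,0)$, and let $\mu(\{0\})=-n_+(-0)-n_-(-0)\ge0$.

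The map $f\mapsto\varphi_f$ is $s$ times the classical eigenfunction transform \cite{LS}, with a suitable sign on each half-line. Finally, $G(z)\neq0$ for $z\notin\R$, and Green's formula gives \eqref{krein}.
\end{proof}

Since $\mu(\R)=\infty$, we have $Q(iy)/y\to0$ as $y\to\infty$. Thus
\[
Q(z)=\re Q(i)+\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\rho(t)
\]
for a measure $\rho$ on $\R$. We call $\rho$ the \emph{spectral measure} of $A$.

\subsection{Estimates on the imaginary axis}

For $y>0$ define
\begin{equation}\label{Sk}
S(y)=\int_y^\infty\im G(i\eta)\frac{d\eta}\eta,\qquad
\kappa=S|Q|,\qquad \vt=\frac{\im Q}{|Q|}=\frac{\im G}{|G|},\qquad \tau=-\log S .
\end{equation}
The function $\tau$ increases strictly to $+\infty$. We write $\tau(I)$ for its increment over an interval $I$.

\begin{lemma}\label{kap}
\begin{description}
\item[(i)] $\max(|G|,\|\psi_{iy}\|^2)\le S\le2(\|\psi_{iy}\|^2+\im G)$. In particular $\kappa\ge1$, and $\|\psi_{iy}\|^2\ge S/4$ whenever $\kappa\ge4$.
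\item[(ii)] $\kappa/2-2\le y\|(A-iy)^{-1}\|\le\kappa+1$.
\item[(iii)] $|\dot G|\le\im G=-\dot S$, \ $\dot\tau=\vt/\kappa$, \ $|\dot\kappa|\le2\vt\kappa$, \ $|(1/\kappa)\dot{}\,|\le2\dot\tau$.
\end{description}
\end{lemma}

\begin{proof}
We have
\[
S=\int\frac{\arctan(|s|/y)}{|s|}\,d\mu,\qquad \|\psi_{iy}\|^2=\int\frac{|s|\,d\mu}{s^2+y^2},\qquad \im G=\int\frac{y\,d\mu}{s^2+y^2}.
\]
So (i) follows from $(1+x^2)^{-1/2}\le x^{-1}\arctan x\le2(1+x)/(1+x^2)$. The rank one term in \eqref{krein} has norm $|Q|\|\psi_{iy}\|^2/y$, which gives (ii). The first assertion of (iii) is clear, and the others follow from it.
\end{proof}

For $f\in\H$ put $N_f(y)^2=\int|\varphi_f|^2(s^2+y^2)^{-1}d\mu$. Then
\begin{equation}\label{Nf}
\int_0^\infty N_f(y)^2dy=\frac\pi2\|f\|^2 .
\end{equation}

\begin{lemma}\label{hardy}
Let $\omega$ be a measure on $(0,\infty)$ with $B=\sup_yS(y)\,\omega((0,y])<\infty$.
\begin{description}
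\item[(i)] For $f\in\H$ we have $|\Phi_f|^2\le S\|f\|^2$ and $\int|\Phi_f(iy)|^2d\omega(y)\le2\pi B\|f\|^2$.
\item[(ii)] Let $d\omega=W\,dy/y$. Let $D$ be locally absolutely continuous with $|\dot D|\le W^{1/2}b$, where $b\in L^2(dy/y)$. Then $D(+0)$ exists. If $D(+0)=0$, then
\[
S|D|^2\le B\|b\|^2,\qquad \int_0^\infty|D|^2\im G\,\frac{dy}y\le4B\|b\|^2 .
\]
\end{description}
\end{lemma}

\begin{proof}
The pointwise bounds follow from the Cauchy--Schwarz inequality. It also gives $|\frac d{dy}\Phi_f(iy)|\le N_f|S'|^{1/2}$. Since $\Phi_f(iy)\to0$ as $y\to\infty$, both integral bounds are cases of the weighted Hardy inequality \cite{Muc},
\[
\int_0^\infty\Big|\int_0^yuv\,d\eta\Big|^2d\nu(y)\le4\sup_y\Big(\nu([y,\infty))\int_0^y|v|^2d\eta\Big)\int_0^\infty|u|^2d\eta ,
\]
and of its version with $0$ and $\infty$ interchanged.
\end{proof}

\subsection{The spectral function}

Let $I$ be a compact interval with $\pm t>0$ on $I$. By \cite{Lan}, $E(I)\H$ is a Hilbert space with respect to $\pm[\cdot,\cdot]$, and $A$ is self-adjoint in it. So $E(\Delta)$ is defined for every Borel set $\Delta\subset I$. The operator $\pm JE(\Delta)$ is nonnegative, and hence
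\begin{equation}\label{Enorm}
\|E(\Delta)\|=\sup_{\|f\|=1}|[E(\Delta)f,f]| .
\end{equation}

\section{Main results}\label{res}

\subsection{The similarity criterion}

Let $A_1,A_2\in\N$. Put $\varrho=\rho_1+\rho_2$ and $h_j=(d\rho_j/d\varrho)^{1/2}$. Take the square roots $\sqrt{Q_j(iy)}$ in the first quadrant, and define $\ep(y)\ge0$ by
\begin{equation}\label{eps}
\ep(y)^2=\int_\R\bigg|\frac{h_1(t)}{\sqrt{Q_1(iy)}}-\frac{h_2(t)}{\sqrt{Q_2(iy)}}\bigg|^2\frac{y\,d\varrho(t)}{t^2+y^2}.
\end{equation}

\begin{theorem}\label{main}
Operators $A_1,A_2\in\N$ are similar if and only if the following conditions hold:
\begin{description}
\item[(a)] $\rho_1$ and $\rho_2$ are mutually absolutely continuous;
\item[(b)] $\dim\ker A_1=\dim\ker A_2$;
\item[(c)] $\displaystyle\sup\int_{y_1}^{y_2}\big(\kappa_1(y)+\kappa_2(y)\big)\,\ep(y)^2\,\frac{dy}y<\infty$,

where the supremum is over all $0<y_1<y_2$ with $S_1(y_1)S_2(y_1)\le e\,S_1(y_2)S_2(y_2)$.
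\end{description}
\end{theorem}

By Proposition \ref{model} below, $\dim\ker A$ is $1$ if $S(+0)<\infty$ and $0$ otherwise. So all three conditions involve only $Q_1$ and $Q_2$.

Whenever two operators are considered, we put $\kappa=\kappa_1+\kappa_2$ and $\tau=\tau_1+\tau_2$. Thus (c) concerns the intervals $I$ with $\tau(I)\le1$. We also use the following vectors of $L^2(\varrho)$ and the \emph{bilinear} pairing $\langle x,x'\rangle=\int xx'\,d\varrho$:
\[
e_j=\frac{h_j}{t-iy},\qquad v_j=\frac{e_j}{\sqrt{Q_j}} .
\]
Then $y\|v_j\|^2=\vt_j$, $y\|v_1-v_2\|^2=\ep^2$ and $(\log Q_j)\dot{}=iy\langle v_j,v_j\rangle$. For $\{j,k\}=\{1,2\}$ this gives
\begin{gather}
\vt_k\le2\vt_j+2\ep^2,\qquad \kappa\ep^2\le2\kappa(\vt_1+\vt_2)\le2\kappa^2\dot\tau,\label{tri}\\
\big|\big(\log(Q_1/Q_2)\big)\dot{}\,\big|\le\ep\big(\vt_1^{1/2}+\vt_2^{1/2}\big).\label{logQ}
\end{gather}

\begin{remark}
By \eqref{tri}, the set where $\kappa$ stays below a fixed constant does not affect (c). In particular, if both $\kappa_j$ are bounded, then only the Hahn--Hellinger conditions (a) and (b) remain.

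If the $r_j$ are odd and the $q_j$ are even, then $Q_j(iy)\in i\R_+$. In this case $\ep(y)$ is the Hellinger distance between the two probability measures proportional to $d\rho_j/(t^2+y^2)$. In general $\ep$ also compares the arguments of $Q_1$ and $Q_2$.
\end{remark}

\begin{remark}
Our proofs use only Lemma \ref{basic} and the resolvent identity for $g_z$. These remain valid for $r^{-1}(-\frac d{dx}p\frac d{dx}+q)$ with $p>0$ on any interval, with separated self-adjoint boundary conditions and $L\ge0$. So Theorem \ref{main} also classifies regular problems whose eigenfunctions do not form a Riesz basis. Weights with several turning points are not covered.
\end{remark}

For power singularities, (c) reduces to one integral of the type found in Kakutani's theorem on product measures \cite{Kak}.

\begin{corollary}\label{kak}
Let $r_j$ be odd and $q_j$ even. Suppose that $\kappa_j$ is bounded on $[1,\infty)$ and that $|Q_j(iy)|\asymp y^{-\nu}$ on $(0,1]$ for some $\nu>0$, $j=1,2$. Then $A_1$ and $A_2$ are similar if and only if $\rho_1$ and $\rho_2$ are mutually absolutely continuous and, for some $c>0$,
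\begin{equation}\label{kakint}
\int_{[-1,1]}\frac{(h_1-c\,h_2)^2}{|t|}\,d\varrho<\infty .
\end{equation}
At $t=0$ this includes the requirement $\rho_1(\{0\})=c^2\rho_2(\{0\})$.
\end{corollary}

\begin{proof}
Here $\vt_j=1$ and $S_j(+0)<\infty$. So (b) holds, $\tau((0,1])<\infty$, and $\kappa\asymp y^{-\nu}$ on $(0,1]$. Put $\lambda=|Q_1/Q_2|^{1/2}=\|e_1\|/\|e_2\|$. Since $|Q_1|\ep^2=y\|e_1-\lambda e_2\|^2$, condition (c) is equivalent to
\begin{equation}\label{c1}
\int_0^1y^{-\nu}\ep^2\,\frac{dy}y\asymp\int_0^1\|e_1-\lambda e_2\|^2dy<\infty .
\end{equation}
By Fubini's theorem, \eqref{kakint} is equivalent to $\int_0^1\|e_1-ce_2\|^2dy<\infty$. The latter implies \eqref{c1}, because $|\lambda-c|\,\|e_2\|\le\|e_1-ce_2\|$.

Conversely, assume \eqref{c1}. By \eqref{logQ}, $|\dot\lambda|\lesssim\ep$ on $(0,1]$, so $\lambda$ has a limit $c>0$ at $0$. Hardy's inequality gives
\[
\int_0^1|\lambda-c|^2\|e_2\|^2dy\asymp\int_0^1|\lambda-c|^2y^{-\nu}\frac{dy}y\lesssim\int_0^1y^{-\nu}\ep^2\frac{dy}y<\infty ,
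\]
and \eqref{kakint} follows.
\end{proof}

\subsection{Growth of the spectral function}

\begin{theorem}\label{growth}
Let $A\in\N$, and let $\Delta$ be a Borel set whose closure is a compact subset of $(0,\infty)$ or of $(-\infty,0)$. Then, with absolute constants,
\[
1+\|E(\Delta)\|\asymp1+\sup_{y>0}\,S(y)\int_{\Delta\cap[-y,y]}\frac{d\rho(t)}{|t|}.
\]
\end{theorem}

\section{Proofs}\label{proofs}

\subsection{A functional model}

We first represent $A$ as multiplication by $t$ and compute the norm of $\H$ in this representation. The starting point is the unitary operator of Clark \cite{Cla}. The identity \eqref{Nf} is in the spirit of the resolvent criterion of Veseli\'c \cite{Ves}.

The map $V:(s-z)^{-1}\mapsto-G(z)(t-z)^{-1}$, $z\notin\R$, preserves inner products. It therefore extends to a unitary operator from $L^2(\mu)$ onto $L^2(\rho)$. For $x\in L^2(\mu)$ and $\Phi_x(z)=\int x\,(s-z)^{-1}d\mu$ we have
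\begin{equation}\label{V}
\Phi_x(z)=-G(z)\int\frac{Vx\,d\rho}{t-z},\qquad V\frac{x}{s-z}=\frac{Vx-\Phi_x(z)}{t-z}.
\end{equation}
The first formula expresses unitarity. The second is checked on $x=(s-w)^{-1}$ and extends by continuity.

Let $\xi\in L^2(d\rho/(1+t^2))$. We call $F$ a \emph{Cauchy transform} of $\xi\rho$ if
\[
F(z)-F(w)=(z-w)\int\frac{\xi\,d\rho}{(t-z)(t-w)},\qquad z,w\notin\R .
\]
It is unique up to one additive constant.

\begin{proposition}\label{model}
There is a linear map $f\mapsto\xi_f$ from $\H$ to $L^2(d\rho/(1+t^2))$ with the following properties, where $F_f=Q\Phi_f$.
\begin{description}
\item[(i)] $F_f$ is a Cauchy transform of $\xi_f\rho$, and for either sign
\begin{equation}\label{norm}
N_f(y)=\Big\|\frac{\xi_f-\Phi_f(\pm iy)}{t\mp iy}\Big\|_{L^2(\rho)} .
\end{equation}
In particular, the pair $(\xi_f,F_f)$ determines $f$.
\item[(ii)] Conversely, let $F$ be a Cauchy transform of $\xi\rho$ and let $\Phi=F/Q$. Suppose that $\Phi(iy)\to0$ as $y\to\infty$ and that $\int_0^\infty\|(\xi-\Phi(iy))/(t-iy)\|^2dy<\infty$. Then $(\xi,F)=(\xi_f,F_f)$ for some $f\in\H$.
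\item[(iii)] $\xi_{g_w}=(t-w)^{-1}$. If $u=(A-w)^{-1}f$, then
\[
\xi_u=\frac{\xi_f}{t-w},\qquad F_u(z)=\frac{F_f(z)-zF_f(w)/w}{z-w},\qquad [Au,u]=\int|\xi_u|^2d\rho .
\]
\item[(iv)] $\xi_f=0$ if and only if $f\in\ker A$. The kernel is nontrivial if and only if $S(+0)<\infty$, and then it is one-dimensional.
\item[(v)] $[E(\Delta)f,f]=\int_\Delta|\xi_f|^2t^{-1}d\rho$ for $\Delta$ as in Theorem \ref{growth}.
\end{description}
\end{proposition}

\begin{proof}
(i) Apply \eqref{V} to $x=\varphi_f/(s-w)$, for which $\Phi_x(z)=(\Phi_f(z)-\Phi_f(w))/(z-w)$. The second formula shows that
\[
\xi_f:=(t-z)V\frac{\varphi_f}{s-z}+\Phi_f(z)
\]
does not depend on $z$. This gives \eqref{norm}. The first formula then says that $Q\Phi_f$ is a Cauchy transform of $\xi_f\rho$.

(ii) Put $x_z=V^{-1}((\xi-\Phi(z))/(t-z))$. The first formula in \eqref{V} gives $\Phi_{x_w}(z)=(\Phi(z)-\Phi(w))/(z-w)$. The second then gives $x_z-x_w=(z-w)x_w/(s-z)$. So $\varphi=(s-z)x_z$ does not depend on $z$. The integral condition means that $\varphi=\varphi_f$ for some $f\in\H$. Hence $\xi-\Phi(z)=\xi_f-\Phi_f(z)$ for all $z$. Thus $\Phi-\Phi_f$ is constant, and the constant is $0$ because both functions tend to $0$ at $i\infty$.

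(iii) From $\varphi_{\psi_w}=s/(s-w)$ we obtain
\begin{equation}\label{psi}
\Phi_{\psi_w}(z)=\frac{zG(z)-wG(w)}{z-w},\qquad \xi_{\psi_w}=\frac{w}{Q(w)(t-w)} .
\end{equation}
For $(A^0-w)^{-1}f$, the functions $\xi$ and $\Phi$ are $(\xi_f-\Phi_f(w))/(t-w)$ and $(\Phi_f(z)-\Phi_f(w))/(z-w)$. The formulas for $\xi_{g_w}$, $\xi_u$ and $F_u$ now follow from \eqref{krein}.

Next, $V^{-1}\xi_u=(\varphi_f+F_f(w))/(s-w)$. We expand its squared norm, using $\Phi_f=-GF_f$, and compare the result with \eqref{krein}:
\begin{align}
\im w\int|\xi_u|^2d\rho
&=\im\Big(\int\frac{|\varphi_f|^2d\mu}{s-w}+F_f(w)\overline{\Phi_f(\bar w)}\Big)\notag\\
&=\im\big(w[u,f]\big).\label{energy}
\end{align}
Since $f=(A-w)u$, the last expression equals $[Au,u]\im w$.

(iv) If $\xi_f=0$, then $F_f$ is constant, and (iii) gives $(A-w)^{-1}f=-f/w$. If $Af=0$, then the last formula in (iii) gives $\xi_f=0$. By (i) and (ii), the pair $(0,1)$ comes from a vector exactly when $\int_0^\infty|G|^2\im Q\,dy/y=S(+0)$ is finite.

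(v) Apply the Stieltjes inversion formula to \eqref{energy}.
\end{proof}

The derivative of $g_z$ has the jump $-1$ at $0$ for every $z$. Hence $g_w-g_z\in\dom A$ and
\begin{equation}\label{gw}
g_w=g_z+(w-z)(A-w)^{-1}g_z .
\end{equation}

\subsection{Necessity in Theorem \ref{main}}

Let $A_2=XA_1X^{-1}$. Condition (b) is obvious. By Lemma \ref{kap}(ii) there is $\ell$ such that
\begin{equation}\label{ell}
\kappa\le\ell\kappa_j,\qquad j=1,2 .
\end{equation}
The $J$-adjoint $Y=JX^*J$ satisfies $YA_2=A_1Y$.

\medskip
\textbf{1.} \emph{The operator $X$ is a multiplier.} We use the symmetrization argument of Krein and Lax \cite{Lax}. The operator $T=YX$ is $J$-self-adjoint and commutes with $A_1$. For $u\in\dom A_1$ put $a_n=[A_1T^nu,u]$. Then $a_n^2\le a_0a_{2n}$ and $|a_n|\le\|T\|^n\|A_1u\|\|u\|$. Iterating the first inequality gives $a_1\le\|T\|a_0$, that is,
\[
\|\xi_{Xu}\|_{L^2(\rho_2)}\le\|X\|\,\|\xi_u\|_{L^2(\rho_1)} .
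\]
The same holds for $X^{-1}$. The functions $\xi_u$, $u\in\dom A_j$, include all $((t-w)(t-w'))^{-1}$, so they are dense in $L^2(\rho_j)$. Thus $\xi_u\mapsto\xi_{Xu}$ extends to an isomorphism of $L^2(\rho_1)$ onto $L^2(\rho_2)$ which intertwines the multiplications by $(t-w)^{-1}$.

This proves (a). It also gives a function $\Theta$ with $\|X^{-1}\|^{-1}\le|\Theta|\le\|X\|$ such that
\begin{equation}\label{Theta}
\xi_{Xf}\,h_2=\Theta\,\xi_f\,h_1,\qquad \xi_{Yf'}\,h_1=\overline\Theta\,\xi_{f'}\,h_2 .
\end{equation}
The second formula follows from $[A_2Xu,u']=[A_1u,Yu']$. Both formulas extend from the domains to all vectors by Proposition \ref{model}(iii).

\medskip
\textbf{2.} \emph{A rank two identity.} Fix $z=iy$ with $\kappa(y)\ge4\ell$. Then $\|\psi^j_z\|^2\asymp S_j(y)$ by Lemma \ref{kap}(i). Choose $\zeta\in\C$ so that the first of the vectors
\[
f_1=Xg^1_z-\zeta\psi^2_z,\qquad f_2=Yg^2_{\bar z}-\bar\zeta\psi^1_{\bar z}
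\]
is orthogonal to $\psi^2_z$ in the Hilbert space $\H_2$. By \eqref{krein},
\[
X(A_1^0-z)^{-1}-(A_2^0-z)^{-1}X=[\,\cdot\,,f_2]\,\psi^2_z-[\,\cdot\,,\psi^1_{\bar z}]\,f_1 .
\]
The left side has norm at most $2\|X\|/y$, and the two terms on the right have orthogonal ranges. Moreover $|\zeta|\,\|\psi^2_z\|\le\|Xg^1_z\|$. Together with \eqref{ell}, this gives
\begin{equation}\label{fj}
y^2\|f_j\|^2\lesssim\frac1{S_j(y)},\qquad
y^2|\zeta|^2\lesssim|Q_1(z)|^2\frac{S_1(y)}{S_2(y)}\asymp|Q_1(z)Q_2(z)| .
\end{equation}

By \eqref{gw}, $[Xg^1_z,g^2_{\bar w}]=[Xg^1_w,g^2_{\bar z}]$. Call this number $k(w)$ and put
\[
P(w)=w\big(\zeta+(w-z)k(w)\big),\qquad \gamma_j(w)=P(w)/Q_j(w).
\]
Since $F_f(w)=w[f,g_{\bar w}]$ for all $f$, formulas \eqref{psi} and \eqref{Theta} give
\begin{align*}
\xi_{f_1}h_2&=\frac{\Theta h_1-\gamma_2(z)h_2}{t-z}, &\Phi_{f_1}(w)&=\frac{\gamma_2(w)-\gamma_2(z)}{w-z},\\
\overline{\xi_{f_2}}\,h_1&=\frac{\Theta h_2-\gamma_1(z)h_1}{t-z}, &\overline{\Phi_{f_2}(\bar w)}&=\frac{\gamma_1(w)-\gamma_1(z)}{w-z}.
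\end{align*}
Introduce the vectors
\[
\alpha_1(w)=\frac{\Theta h_1-\gamma_2(w)h_2}{t-w},\qquad \alpha_2(w)=\frac{\Theta h_2-\gamma_1(w)h_1}{t-w}
\]
of $L^2(\varrho)$. Then \eqref{norm} becomes $N_{f_j}(\eta)=\|\alpha_j(i\eta)-\alpha_j(iy)\|/|\eta-y|$. So \eqref{Nf} and \eqref{fj} imply
\[
\int_0^y\|\alpha_j(i\eta)-\alpha_j(iy)\|^2d\eta\lesssim\frac1{S_j(y)} .
\]
Since $|P(z)|=y|\zeta|$, the second bound in \eqref{fj} gives $y\|\alpha_j(iy)\|^2\lesssim|Q_j(z)|\le\kappa(y)/S_j(y)$. Therefore, for $y_0\le y$,
\begin{equation}\label{alpha}
S_j(y)\int_0^{y_0}\|\alpha_j(i\eta)\|^2d\eta\lesssim1+\kappa(y)\frac{y_0}y .
\end{equation}

\medskip
\textbf{3.} \emph{Elimination of $\Theta$ and $P$.} In this step all functions are evaluated at $i\eta$. Put $p=P/(\sqrt{Q_1}\sqrt{Q_2})$ and
\[
x_1=\frac{\alpha_1}{\sqrt{Q_1}}=\Theta v_1-pv_2,\qquad x_2=\frac{\alpha_2}{\sqrt{Q_2}}=\Theta v_2-pv_1 .
\]
Then $x_1-x_2=(\Theta+p)(v_1-v_2)$ and $x_1+x_2=(\Theta-p)(v_1+v_2)$. Both square roots lie in the first quadrant, so $|v_1-v_2|\le|v_1+v_2|$ pointwise in $t$. Consequently $|\Theta|\,|v_1-v_2|\le|x_1|+|x_2|$. With \eqref{ell} we obtain
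\begin{equation}\label{point}
\kappa(\eta)\ep(\eta)^2/\eta\lesssim S_1(\eta)\|\alpha_1(i\eta)\|^2+S_2(\eta)\|\alpha_2(i\eta)\|^2 .
\end{equation}

\medskip
\textbf{4.} \emph{The choice of $y$.} Let $I=[y_1,y_2]$ with $\tau(I)\le1$. By \eqref{tri}, the set $\{\kappa\le4\ell\}$ contributes at most $32\ell^2$ to the integral in (c). So we may assume that $\kappa\ge4\ell$ somewhere on $I$. Let $y_0$ be the last such point of $I$, and define $y_*$ by $\tau([y_0,y_*])=1$.

We claim that some $y\in[y_0,y_*]$ satisfies
\[
\kappa(y)\ge4\ell,\qquad \kappa(y)\,y_0/y\le4\ell .
\]
If $\kappa=4\ell$ at a point of $[y_0,y_*]$, take that point. Otherwise $\kappa>4\ell$ on the whole interval. In that case the claim follows from
\[
\int_{y_0}^{y_*}\kappa(\eta)\frac{y_0}\eta\,d\tau(\eta)\le\ell\int_{y_0}^{\infty}(\vt_1+\vt_2)\frac{y_0}{\eta^2}\,d\eta\le2\ell .
\]

Apply Steps 2 and 3 with this $y$. On $[y_1,y]$ we have $S_j(\eta)\le e^2S_j(y)$. So \eqref{point} and \eqref{alpha} give $\int_{y_1}^{y_0}\kappa\ep^2d\eta/\eta\lesssim1$, uniformly in $I$. This proves (c). \qed

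\subsection{Sufficiency in Theorem \ref{main}}

Assume (a)--(c), and let $C$ be the supremum in (c). We need two consequences of (c).

\begin{lemma}\label{comp}
There is $\ell$ such that \eqref{ell} holds.
\end{lemma}

\begin{proof}
By symmetry it suffices to bound $\Lambda=\kappa_1/\kappa_2$ from above. Note that
\[
\log\Lambda=\log|Q_1/Q_2|-\tau_1+\tau_2 .
\]
Let $\tau(I)=1$ and $\lambda=\inf_I\Lambda$, so that $\kappa_1\ge\lambda$ on $I$. By \eqref{tri},
\[
\tau_1(I)=\int_I\frac{\vt_1}{\kappa_1}\frac{dy}y\le2\int_I\frac{\vt_2+\ep^2}{\kappa_1}\frac{dy}y\le\frac2\lambda+\frac{2C}{\lambda^2}.
\]
By \eqref{logQ} and the Cauchy--Schwarz inequality, the variation of $\log|Q_1/Q_2|$ on $I$ is at most
\[
\Big(2C\int_I\frac{\vt_1+\vt_2}{\kappa}\frac{dy}y\Big)^{1/2}\le\Big(2C\min\big\{1,\ \tau_1(I)+1/\lambda\big\}\Big)^{1/2}.
\]
In particular, $\log\Lambda$ oscillates by at most $1+\sqrt{2C}$ on $I$. Also $\tau_2(I)=1-\tau_1(I)$. Hence there is $\Lambda_0=\Lambda_0(C)$ with the following property: if $\Lambda\ge\Lambda_0$ at the left endpoint of $I$, then $\log\Lambda$ increases by at least $1/2$ across $I$.

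Suppose that $\Lambda(y)\ge\Lambda_0$ for some $y$. Split $[y,\infty)$ into consecutive intervals $I_n$ with $\tau(I_n)=1$. Then $\inf_{I_n}\Lambda\gtrsim e^{n/2}$, and so $\sum\tau_1(I_n)<\infty$. This contradicts $\tau_1\to\infty$.
\end{proof}

Let $K$ be any number with $K\ge1+36\ell C$. Denote by $\mathbf 1_{s}$ and $\mathbf 1_{r}$ the indicators of the sets $\{\kappa_1\ge K\}$ and $\{\kappa_1\le2K\}$, respectively. Put
\[
W_j=|Q_j|\big(\vt_j\mathbf 1_r+\ep^2\mathbf 1_s+\vt_1\mathbf 1_r\mathbf 1_s\big).
\]

\begin{lemma}\label{carl}
$\sup_yS_j(y)\int_0^yW_j\,d\eta/\eta<\infty$ for $j=1,2$.
\end{lemma}

\begin{proof}
By summing a geometric series, it suffices to bound $\int_IS_jW_j\,dy/y$ uniformly over intervals with $\tau_j(I)\le1$. The first term of $S_jW_j$ is $\kappa_j^2\dot\tau_j\mathbf 1_r\le(2K\ell)^2\dot\tau_j$, so its integral is bounded.

For the other two terms, split $(0,\infty)$ into consecutive intervals $U$ with $\tau(U)=1/K$, starting from $0$ if $\tau(+0)$ is finite. Each $U$ contributes at most $C+4K\ell$, and it contributes nothing unless it meets $\{\kappa_1\ge K\}$. If it meets this set, then $\kappa\ge\kappa_1\ge K/3$ on $U$ by Lemma \ref{kap}(iii). For $k\neq j$, \eqref{tri} and \eqref{ell} then give
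\[
\tau_k(U)\le2\int_U\frac{\vt_j+\ep^2}{\kappa_k}\frac{dy}y\le2\ell\,\tau_j(U)+\frac{18\ell C}{K^2}\le2\ell\,\tau_j(U)+\frac1{2K}.
\]
Since $\tau_j(U)+\tau_k(U)=1/K$, we get $\tau_j(U)\ge(2K(2\ell+1))^{-1}$. Hence $I$ meets at most $2K(2\ell+1)+2$ such intervals.
\end{proof}

\textbf{1.} \emph{An approximate Cauchy transform.} Put
\[
\chi=\min\{1,(\kappa_1/K-1)_+\},\qquad P=\chi\sqrt{Q_1}\sqrt{Q_2}.
\]
Then $\chi\le\mathbf 1_s$, $1-\chi\le\mathbf 1_r$, and $|\dot\chi|\le4\vt_1\mathbf 1_r\mathbf 1_s$ almost everywhere. Define
\begin{gather*}
\alpha_1=e_1-\frac P{Q_2}e_2=\sqrt{Q_1}\,(v_1-\chi v_2),\qquad
\alpha_2=e_2-\frac P{Q_1}e_1=\sqrt{Q_2}\,(v_2-\chi v_1),\\
\beta=iy\langle e_1,e_2\rangle-\dot P .
\end{gather*}
Since $(\log Q_j)\dot{}=iy\langle v_j,v_j\rangle$, we have
\[
\beta=\sqrt{Q_1}\sqrt{Q_2}\,\Big(iy(1-\chi)\langle v_1,v_2\rangle-\frac{iy\chi}2\langle v_1-v_2,v_1-v_2\rangle-\dot\chi\Big).
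\]
The important point is that the middle term is \emph{quadratic} in $v_1-v_2$. It follows that
\begin{equation}\label{ab}
y\|\alpha_j\|^2\le2W_j,\qquad |\beta|\le6\,(W_1W_2)^{1/2}.
\end{equation}

\medskip
\textbf{2.} \emph{The operator $X$.} Let $f\in\H_1$. By (a), the function $\xi=\xi_fh_1/h_2$ belongs to $L^2(d\rho_2/(1+t^2))$. Let $F$ be a Cauchy transform of $\xi\rho_2$, and put
\[
R=\frac{(\xi_f-\Phi_f)h_1}{t-iy},\qquad D=F-P\Phi_f .
\]
By \eqref{norm}, $\|R\|=N_f$. Differentiating the Cauchy transforms $F_f=Q_1\Phi_f$ and $F$, we find
\[
\dot\Phi_f=\frac{iy\langle R,e_1\rangle}{Q_1},\qquad \dot F=iy\langle R,e_2\rangle+iy\,\Phi_f\langle e_1,e_2\rangle .
\]
Hence $\dot D=iy\langle R,\alpha_2\rangle+\beta\Phi_f$. By \eqref{ab},
\[
|\dot D|\le6\,W_2^{1/2}b,\qquad b=y^{1/2}N_f+W_1^{1/2}|\Phi_f| .
\]
Formula \eqref{Nf} and Lemmas \ref{hardy}(i) and \ref{carl} give $\int b^2dy/y\lesssim\|f\|^2$. By Lemma \ref{hardy}(ii), $D(+0)$ exists. We fix the additive constant in $F$ by requiring
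\begin{equation}\label{normal}
D=F-\frac P{Q_1}F_f\to0\qquad(y\to0).
\end{equation}
The same lemma then gives
\begin{equation}\label{D}
S_2|D|^2\lesssim\|f\|^2,\qquad \int_0^\infty|D|^2\im G_2\,\frac{dy}y\lesssim\|f\|^2 .
\end{equation}

Put $\Phi=F/Q_2=(P\Phi_f+D)/Q_2$. Then
\[
\frac{(\xi-\Phi)h_2}{t-iy}=R+\Phi_f\,\alpha_1-\frac D{Q_2}\,e_2,\qquad \frac{y\|e_2\|^2}{|Q_2|^2}=\im G_2 .
\]
By \eqref{Nf}, \eqref{ab}, Lemma \ref{hardy}(i) and \eqref{D}, the squared norm of this vector has integral $\lesssim\|f\|^2$ over $y>0$. Furthermore, $|P/Q_2|^2\le|Q_1/Q_2|\asymp S_2/S_1$ and $|G_2|\le S_2$. So $|\Phi|^2\lesssim S_2\|f\|^2$, which tends to $0$ as $y\to\infty$.

By Proposition \ref{model}(ii), $(\xi,F)$ is the pair of a vector $Xf\in\H_2$, and $X$ is linear and bounded. Interchanging the indices and keeping the same $P$, we obtain a bounded operator $X':\H_2\to\H_1$.

\medskip
\textbf{3.} \emph{The operator $X$ gives a similarity.} Suppose first that both kernels are trivial. Then a vector $f$ is determined by $\xi_f$. Hence $X'=X^{-1}$, and $X(A_1-w)^{-1}=(A_2-w)^{-1}X$ by Proposition \ref{model}(iii).

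By (b), it remains to treat the case $S_1(+0),S_2(+0)<\infty$. By Lemma \ref{kap}(iii), the limits $G_j(+i0)$ exist. By \eqref{ell}, $|Q_1|\asymp|Q_2|$ on $(0,1]$. So $P/Q_1$ and $P/Q_2$ are bounded there. The formula for $F_u$ in Proposition \ref{model}(iii) now shows that \eqref{normal} remains true when the resolvents are applied to $f$ and $Xf$. Therefore $X$ intertwines the resolvents in this case too. The two limits $G_j(+i0)$ are either both zero or both nonzero.

If both are zero, then $\kappa_1\to\infty$ as $y\to0$, so $\chi=1$ for small $y$. There
\[
F_f-\frac P{Q_2}F_{Xf}=-\frac{\sqrt{Q_1}}{\sqrt{Q_2}}\,D\to0 .
\]
Thus $X'X=I$, and in the same way $XX'=I$.

If both are nonzero, then $\kappa_1$ is bounded on $(0,1]$. We take $K$ larger than this bound, so that $P=0$ on $(0,1]$. The limit $F_f(+i0)$ exists and is a bounded functional on $\H_j$, and it does not vanish on $\ker A_j$. Its null space $\H_j'$ is invariant under the resolvent, and $\H_j=\ker A_j\dotplus\H_j'$. By \eqref{normal}, $X$ maps into $\H_2'$ and $X'$ maps into $\H_1'$. A vector $f\in\H_j'$ is determined by $\xi_f$, so these operators are mutually inverse on $\H_1'$ and $\H_2'$. Adding any isomorphism of the kernels gives the required similarity. \qed

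\subsection{Proof of Theorem \ref{growth}}

Let $\eta\le|t|\le2\eta$. The Cauchy--Schwarz inequality gives
\[
|\Phi_f(i|t|)-\Phi_f(i\eta)|^2\le\eta N_f(\eta)^2\im G(i\eta).
\]
We also have $\rho([-2\eta,2\eta])\le5\eta\im Q(i\eta)$ and $\im G\,\im Q\le1$. With \eqref{norm} this yields
\[
\int_{\eta\le|t|\le2\eta}|\xi_f(t)-\Phi_f(i|t|)|^2d\rho\le20\,\eta^2N_f(\eta)^2 .
\]
Integrating against $d\eta/\eta^2$, we obtain
\[
\int_{t\ne0}|\xi_f(t)-\Phi_f(i|t|)|^2\frac{d\rho}{|t|}\le10\pi\|f\|^2 .
\]

Let $\omega$ be the image of the measure $d\rho/|t|$ on $\Delta$ under $t\mapsto|t|$. Let $B$ be as in Lemma \ref{hardy}, and let $B'$ be the best constant in $\int|\Phi_f|^2d\omega\le B'\|f\|^2$. By the last estimate, \eqref{Enorm} and Proposition \ref{model}(v), we have $1+\|E(\Delta)\|\asymp1+B'$. Since $B'\le2\pi B$, it remains to show that $B\lesssim1+B'$.

First let $\kappa(y)\ge4$, and take $\varphi_f=s|s|/(s^2+y^2)$. Then $\|f\|^2\le S(y)$, and for $\eta\le y$
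\[
\re\Phi_f(i\eta)\ge\int\frac{|s|^3d\mu}{(s^2+y^2)^2}\ge\|\psi_{iy}\|^2-\frac12\im G(iy)\ge\frac{S(y)}8 .
\]
Hence $S(y)\,\omega((0,y])\le64B'$.

Now let $\kappa(y)<4$. Let $y_0$ be the last point before $y$ at which $\kappa\ge4$, with $y_0=0$ if there is none. The previous case gives $S(y)\,\omega((0,y_0])\le64B'$. For $y_0<|t|\le y$,
\[
\frac1{|t|}\le\frac{5y}{t^2+y^2}+5\int_{y_0}^y\frac{d\eta}{t^2+\eta^2}.
\]
On $(y_0,y]$ we have $\im Q\le4/S$ and $\im Q=\kappa^2S^{-2}\im G\le16\,(1/S)\dot{}$. Therefore
\[
\omega((y_0,y])\le5\im Q(iy)+5\int_{y_0}^y\im Q(i\eta)\frac{d\eta}\eta\le\frac{100}{S(y)} .
\]
This completes the proof. \qed

\section{Two operators with the singular critical point zero}\label{ex}

Let $B_0$ be the operator \eqref{A} with $q=0$ and $r=(\sgn x)(3|x|+1)^{-4/3}$. Let $B_1=(\sgn x)(-d^2/dx^2+q_0(|x|))$ be the operator constructed in \cite[Section 6.2]{KK}. By \cite[Sections 5 and 6.2]{KK}, both belong to $\N$ and have the singular critical point $0$. Their $m$-coefficients are
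\begin{equation}\label{mb}
m_\pm(\lambda)=m(\lambda)=-\frac1\lambda+\frac1{b+\sqrt{-\lambda}}\qquad\text{for } B_b,\quad b=0,1 .
\end{equation}
For $c>0$ the operator $cB_b$ also belongs to $\N$. Moreover, $cB_1$ is unitarily equivalent to
\[
(\sgn x)\Big(-\frac{d^2}{dx^2}+c\,q_0(\sqrt c\,|x|)\Big).
\]

\begin{theorem}
\begin{description}
\item[(i)] The operators $cB_0$, $c>0$, are all similar to each other.
\item[(ii)] No two of the operators $cB_1$, $c>0$, are similar.
\item[(iii)] The operators $cB_1$ have equivalent spectral measures and one-dimensional kernels. Each of them satisfies
\[
\|(cB_1-iy)^{-1}\|\asymp y^{-1}+y^{-2}\quad(y>0),\qquad \|E([y,1])\|\asymp y^{-1/2}\quad(0<y\le1/2).
\]
\end{description}
\end{theorem}

\begin{proof}
By \eqref{QM}, $Q(z)=z\,m(z)m(-z)/(m(z)+m(-z))$. Hence
\[
Q(iy)=\frac{iy\,|m(iy)|^2}{2\re m(iy)} .
\]
For $y\ge1$ this gives $|Q|\asymp y^{1/2}$, so $\kappa$ is bounded there. For $y\le1$ it gives $|Q|\asymp y^{-\nu}$, with $\nu=1/2$ for $B_0$ and $\nu=1$ for $B_1$. It also gives $\rho(\{0\})=0$ for $B_0$ and $\rho(\{0\})=1/2$ for $B_1$.

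On $\R\setminus\{0\}$ the measure $\rho$ is absolutely continuous, with the even positive density
\[
w(t)=\frac{t\,m(-t)^2\im m(t+i0)}{\pi\,|m(t+i0)+m(-t)|^2},\qquad t>0 .
\]
By \eqref{mb}, as $t\to0$,
\[
w(t)=d_b\,|t|^{-1/2}\big(1+O(|t|^{1/2})\big),\qquad d_0=\frac1{2\pi},\quad d_1=\frac1{4\pi}.
\]

Passing from $B_b$ to $cB_b$ replaces $Q(z)$ by $cQ(z/c)$. This multiplies $d_b$ by $c^{3/2}$ and $\rho(\{0\})$ by $c^2$. Apply Corollary \ref{kak} to $cB_b$ and $c'B_b$. The part of the integral \eqref{kakint} over $t\neq0$ is finite exactly when the square of the constant in it equals $(c/c')^{3/2}$. For $b=0$ there is no further condition, which proves (i). For $b=1$ the atom requires the same square to equal $(c/c')^2$. This forces $c=c'$ and proves (ii).

Assertion (iii) follows from the formulas above, Proposition \ref{model}(iv), Lemma \ref{kap}(ii) and Theorem \ref{growth}.
\end{proof}

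\begin{thebibliography}{99}

\bibitem{B} R.~Beals, Indefinite Sturm--Liouville problems and half-range completeness, J. Differential Equations 56 (1985), 391--407.

\bibitem{Cla} D.~N.~Clark, One dimensional perturbations of restricted shifts, J. Analyse Math. 25 (1972), 169--191.

\bibitem{CDT} B.~\'Curgus, V.~Derkach, C.~Trunk, Indefinite Sturm--Liouville operators in polar form, Integral Equations Operator Theory 96 (2024), no.~2; arXiv:2101.00104.

\bibitem{CGL} B.~\'Curgus, A.~Gheondea, H.~Langer, On singular critical points of positive operators in Krein spaces, Proc. Amer. Math. Soc. 128 (2000), 2621--2626.

\bibitem{CL} B.~\'Curgus, H.~Langer, A Krein space approach to symmetric ordinary differential operators with an indefinite weight function, J. Differential Equations 79 (1989), 31--61.

\bibitem{JLT} P.~Jonas, H.~Langer, B.~Textorius, Models and unitary equivalence of cyclic selfadjoint operators in Pontrjagin spaces, Oper. Theory Adv. Appl. 59 (1992), 252--284.

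\bibitem{Kak} S.~Kakutani, On equivalence of infinite product measures, Ann. of Math. 49 (1948), 214--224.

\bibitem{Kar} I.~M.~Karabash, A functional model, eigenvalues, and finite singular critical points for indefinite Sturm--Liouville operators, arXiv:0902.4900.

\bibitem{KK} I.~M.~Karabash, A.~S.~Kostenko, Indefinite Sturm--Liouville operators with the singular critical point zero, Proc. Roy. Soc. Edinburgh Sect. A 138 (2008), 801--820. Section numbers refer to arXiv:math/0612173.

\bibitem{KKM} I.~M.~Karabash, A.~S.~Kostenko, M.~M.~Malamud, The similarity problem for $J$-nonnegative Sturm--Liouville operators, J. Differential Equations 246 (2009), 964--997.

\bibitem{Kos} A.~Kostenko, The similarity problem for indefinite Sturm--Liouville operators and the HELP inequality, Adv. Math. 246 (2013), 368--413.

\bibitem{Lan} H.~Langer, Spectral functions of definitizable operators in Krein spaces, Lecture Notes in Math. 948, Springer, 1982, 1--46.

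\bibitem{Lax} P.~D.~Lax, Symmetrizable linear transformations, Comm. Pure Appl. Math. 7 (1954), 633--647.

\bibitem{LS} B.~M.~Levitan, I.~S.~Sargsjan, Sturm--Liouville and Dirac Operators, Kluwer, 1991.

\bibitem{Muc} B.~Muckenhoupt, Hardy's inequality with weights, Studia Math. 44 (1972), 31--38.

\bibitem{Par} A.~I.~Parfenov, On an embedding criterion for interpolation spaces and application to indefinite spectral problems, Siberian Math. J. 44 (2003), 638--644.

\bibitem{Ves} K.~Veseli\'c, On spectral properties of a class of $J$-selfadjoint operators. I, Glasnik Mat. 7 (1972), 229--248.

\bibitem{Vol} H.~Volkmer, Sturm--Liouville problems with indefinite weights and Everitt's inequality, SIAM J. Math. Anal. 27 (1996), 1138--1148.

\end{thebibliography}

\end{document}
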